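\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[noadjust]{cite}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\bx}{\bm{x}}\newcommand{\by}{\bm{y}}\newcommand{\bz}{\bm{z}}
\newcommand{\bu}{\bm{u}}\newcommand{\bv}{\bm{v}}\newcommand{\bw}{\bm{w}}
\newcommand{\bt}{\bm{t}}\newcommand{\bb}{\bm{b}}
\newcommand{\cC}{\mathcal{C}}\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\red}{\mathsf{red}}\newcommand{\Syn}{\mathsf{Syn}}
\DeclareMathOperator{\supp}{supp}

\title{Codes Correcting One Duplication of Arbitrary Length with Asymptotically Optimal Redundancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
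A duplication inserts into a sequence a copy of one of its substrings. We determine the leading term of the redundancy needed to correct one duplication of unknown and unbounded length, over every fixed alphabet and for four standard types of duplication. Let $n$ be the code length. For a tandem, a palindromic, or a reverse-complement duplication, the optimal redundancy is $\log n+O(\log\log n)$ bits, and it is attained by codes with a polynomial-time decoder. For the last two types, the best previous upper bound was $2\log n+\log\log n+O(1)$, due to Sun and Ge. For an interspersed duplication, where the copy may be inserted anywhere, the optimal redundancy is $2\log n\pm O(\log\log n)$ bits. To our knowledge, this is the first determination of the leading term for interspersed duplications. The upper bound in this case is existential.
\end{abstract}

\section{Introduction}
A duplication copies a substring $\bv$ of a sequence and inserts the copy into the same sequence. A \emph{tandem duplication} changes $\bu\bv\bw$ into $\bu\bv\bv\bw$. In a \emph{palindromic duplication} the inserted copy is reversed, and in a \emph{reverse-complement duplication} it is reversed and complemented. We call these three types \emph{adjacent duplications}. In an \emph{interspersed duplication}, the copy of $\bv$ is inserted at an arbitrary position. All four operations occur as mutations when data is stored in the DNA of living organisms \cite{FSB16,JFSB17,SRSB23}. The last one is also the copy-and-paste operation on a file.

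Jain \emph{et al.} \cite{JFSB17} initiated the study of duplication-correcting codes for such storage. Much of the later work fixes or bounds the length of the copied substring. Here one code of length $n$ must handle every length from $1$ to $n$, and we ask how much redundancy a single error then requires.

For a palindromic or reverse-complement duplication of arbitrary length, Sun and Ge \cite[Theorem~IV.5]{SunGe26} proved the Gilbert--Varshamov bound $2\log n+\log\log n+O(1)$, and they raised the problem of improving on it \cite[Remark~IV.6]{SunGe26}. Less is known about interspersed duplications. The model is described in \cite{FSB16,SRSB23}, and Tang \emph{et al.} \cite{TYSF20} listed it among the directions left open for coding. We know of no bound for it beyond those given by greedy selection. A direct greedy count gives redundancy $4\log n+O(1)$.

\subsection{Related Error Models}
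\subsubsection{\textbf{Duplications of a Fixed Length}}
Tandem duplications of a prescribed length are well understood \cite{JFSB17,KT18,LWY19}. Palindromic and reverse-complement duplications of a prescribed length were studied in \cite{LWY19,BS22}. For one such error of constant length, the optimal redundancy is $\log n+O(1)$ \cite[Corollary~4.6]{Zab26}. These codes depend on the length, and intersecting them over all lengths adds up their redundancies.

\subsubsection{\textbf{Long Duplications}}
Goshkoder, Polyanskii, and Vorobyev \cite{GPV23} corrected one tandem duplication of length at least $4\lceil\log_q n\rceil+1$ with a single redundant symbol. Sun and Ge \cite{SunGe26} treated long palindromic and reverse-complement duplications. They also proposed handling all lengths by intersecting a code for long duplications with a code for short ones. Our first construction follows this division.

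\subsubsection{\textbf{Substring Edits}}
A duplication of length at most $k$ is a special case of replacing a substring of length at most $k$ by another one. For constant $k$, Ye and Ge \cite{YeGe26} corrected one length-changing replacement with redundancy $\log n+O(1)$. For constant $k$ and $t\ge2$, En Gad \cite{EnGad26} showed that $t$ replacements can be corrected with redundancy $(2t-1)\log n+O(\log\log n)$. Neither result covers duplications whose length grows with $n$.

\subsection{Our Contributions and Main Ideas}
For every fixed alphabet size $q\ge2$, we prove the following.
\begin{itemize}
\item For each of the three adjacent types, the optimal redundancy for one duplication of arbitrary length lies between $\log n-O(1)$ and $\log n+O(\log\log n)$. This halves the leading term of the bound in \cite{SunGe26}.
\item For one interspersed duplication of arbitrary length, the optimal redundancy lies between $2\log n-3\log\log n-O(1)$ and $2\log n+O(\log\log n)$.
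\end{itemize}

In the first construction, codewords contain no long repeats, which makes long duplications uniquely decodable. A short duplication is located by a Varshamov--Tenengolts checksum of marker positions. As in Lenz and Polyanskii \cite{LP20}, every sufficiently long window contains a marker. We also keep the markers further apart than the length of the error, and use the inequality for sparse marker sequences from the unequal-length construction of Ye and Ge \cite{YeGe26}. We reprove it with a spacing that grows with $n$.

This approach fails for interspersed duplications, where long copies are also ambiguous. The sequence $\bu\bv\bt\bv\bw$ arises from both $\bu\bv\bt\bw$ and $\bu\bt\bv\bw$. A typical sequence is therefore confusable with $\Omega(n^3)$ others, many of which differ from it on a long interval. We adopt the framework of En Gad \cite{EnGad26}: hash the substring counts by a random linear map, take a union bound over linearly independent collisions, and color the remaining conflicts. In \cite{EnGad26}, a conflict is a sum of bounded local replacements, and two colors suffice. For our conflicts we need two further ingredients. We show that the difference of the count vectors of two confusable sequences cannot be split into two balanced parts. We then group the surviving conflicts into clusters with disjoint supports, which allows a coloring with $(\log n)^{O(1)}$ colors.

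\subsection{Organization}
Section~\ref{sec_pre} fixes the notation and proves the lower bounds. Sections~\ref{sec_adj} and~\ref{sec_int} prove the upper bounds for adjacent and interspersed duplications, respectively. Section~\ref{sec_con} lists what remains open.

\section{Preliminaries}\label{sec_pre}
Let $\Sigma_q=\{0,\ldots,q-1\}$. Throughout, $q\ge2$ is fixed, $n$ is sufficiently large, implicit constants may depend on $q$, and $\log$ has base $2$. Intervals consist of integers, and $[n]=[1,n]$. We write $\bx_I$ for the substring of $\bx$ on an interval $I$. A substring of length $j$ is a \emph{$j$-gram}.

An adjacent type is specified by a map $f$ on sequences. For the tandem type, $f(\bv)=\bv$. For the other two types, $f(v_1\cdots v_\ell)=\overline{v_\ell}\cdots\overline{v_1}$, where $a\mapsto\overline a$ is an involution of $\Sigma_q$. The identity involution gives the palindromic type.

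\begin{definition}
An \emph{$f$-duplication} changes $\bu\bv\bw$ into $\bu\bv f(\bv)\bw$, where $\bv$ is nonempty. An \emph{interspersed duplication} changes $\bx=\bu\bw$ into $\bu\bv\bw$, where $\bv$ is any nonempty substring of $\bx$. In both cases, $|\bv|$ is the \emph{length} of the duplication.

For a given type, two distinct sequences of equal length are \emph{confusable} if some sequence arises from each of them by one duplication. A code $\cC\subseteq\Sigma_q^n$ \emph{corrects one duplication} of that type if it contains no confusable pair. Its redundancy is $\red(\cC)=\log(q^n/|\cC|)$.
\end{definition}

The lower bounds are packing arguments. The second one reduces to the packing bound for a burst of deletions \cite{SWGY17}.

\begin{theorem}\label{thm_lower}
Let $\cC\subseteq\Sigma_q^n$.
\begin{enumerate}[$(i)$]
\item If $\cC$ corrects one $f$-duplication, then $\red(\cC)\ge\log n-O(1)$.
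\item If $\cC$ corrects one interspersed duplication, then $\red(\cC)\ge2\log n-3\log\log n-O(1)$. This holds even if the copy must be inserted to the right of its source.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
(i) If $x_{i+1}\ne f(x_i)$, then duplicating $x_i$ gives a sequence that first differs from $\bx$ at coordinate $i+1$. Distinct such $i$ therefore give distinct outputs. For uniform $\bx$, the events $x_{i+1}\ne f(x_i)$ are independent and have probability at least $1/2$. By the Chernoff bound, all but $q^ne^{-\Omega(n)}$ sequences have at least $n/4$ outputs of length $n+1$. Hence $|\cC|\le4q^{n+1}/n+q^ne^{-\Omega(n)}$.

(ii) Put $m=\lfloor n/2\rfloor$ and $\ell=\lfloor\log_q(n/\log^3n)\rfloor$. Call $\bx$ \emph{typical} if every member of $\Sigma_q^\ell$ occurs in $\bx_{[1,m]}$, and $x_i\ne x_{i+\ell}$ for at least $n/8$ indices $i\in(m,n-\ell]$. For uniform $\bx$, the first condition fails with probability at most $q^\ell(1-q^{-\ell})^{\lfloor m/\ell\rfloor}=e^{-\Omega(\log^2n)}$. The second fails with probability $e^{-\Omega(n)}$.

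Let $D(\bx)$ be the set of sequences obtained by deleting $\bx_{[i,i+\ell-1]}$ for some $i>m$. If $x_i\ne x_{i+\ell}$, the result first differs from $\bx$ at coordinate $i$. Thus $|D(\bx)|\ge n/8$ for typical $\bx$.

Suppose that $D(\bx)\cap D(\bx')\ne\varnothing$ for typical codewords $\bx,\bx'$. After exchanging them if necessary, we can write
\[
\bx=\bz_1\bv\bz_2\bz_3,\qquad \bx'=\bz_1\bz_2\bv'\bz_3,\qquad |\bv|=|\bv'|=\ell,\quad|\bz_1|\ge m.
\]
Both $\bv$ and $\bv'$ occur in $\bz_1$, so $\bz_1\bv\bz_2\bv'\bz_3$ arises from each codeword by one interspersed duplication. Hence $\bx=\bx'$. It follows that $|\cC|\le8q^{n-\ell}/n+q^ne^{-\Omega(\log^2n)}=O(q^n\log^3n/n^2)$.
\end{IEEEproof}

For the rest of the paper, set $r=2\lceil\log n\rceil+4$. A sequence is \emph{$r$-unique} if its $r$-grams at distinct positions are distinct. In a uniform sequence, two given $r$-grams agree with probability $q^{-r}$, even when they overlap. This gives the standard estimate
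\begin{equation}\label{eq_unique}
\Pr_{\bx\in\Sigma_q^n}[\bx\text{ is not $r$-unique}]\le\binom n2q^{-r}\le\frac1{32}.
\end{equation}

\section{Codes Correcting One Adjacent Duplication}\label{sec_adj}
Fix one of the maps $f$ above. In this section,
\[
K=3r,\qquad s=\lceil\log_q(4K)\rceil,\qquad G=\lceil\log n\rceil^4,\qquad W=50KG.
\]

\subsection{Markers and Admissible Sequences}
\begin{definition}
A coordinate $i$ is a \emph{marker} of $\bw$ if $[i-K,i+K+s-1]\subseteq[|\bw|]$, and an occurrence of $0^s$ starts at $i$ but at no other coordinate of $[i-K,i+K]$. Let $\mu(\bw)$ be the number of markers of $\bw$, and let $\nu(\bw)$ be their sum.
\end{definition}

In every sequence, distinct markers differ by at least $K+1$. Call $\bx\in\Sigma_q^n$ \emph{admissible} if
\begin{enumerate}[({A}1)]
\item $\bx$ is $r$-unique;
\item $\bx$ has no two disjoint $r$-grams of the form $\bt$ and $f(\bt)$;
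\item every $G$ consecutive coordinates of $\bx$ include a marker.
\end{enumerate}

\begin{lemma}\label{lem_adm}
At least $q^n/2$ sequences are admissible.
\end{lemma}
\begin{IEEEproof}
For uniform $\bx$, each of (A1) and (A2) fails with probability at most $1/32$, by the computation in \eqref{eq_unique}.

Let $[i-K,i+K+s-1]\subseteq[n]$, and condition on $\bx_{[i-1,i+s]}=10^s1$. Any other occurrence of $0^s$ must avoid $[i-1,i+s]$. So another occurrence starts in $[i-K,i+K]$ with probability at most $2Kq^{-s}\le1/2$. Therefore $i$ is a marker with probability at least $q^{-s-2}/2=\Omega(1/K)$. An interval of length $G$ contains $\lfloor G/(3K)\rfloor$ disjoint windows of length $2K+s$, and these give independent trials. Hence (A3) fails with probability at most $ne^{-\Omega(G/K^2)}=o(1)$.
\end{IEEEproof}

\subsection{Locating the Duplication}
Let $\bx,\bx'$ be admissible and confusable, with a common output $\by$ of length $n+\ell$. Let the inserted copies occupy $(c,c+\ell]$ and $(c',c'+\ell]$ in $\by$, respectively. We may assume that $c\le c'$. Then
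\begin{equation}\label{eq_xy}
\bx=\by_{[1,c]}\by_{(c+\ell,n+\ell]},\qquad \bx'=\by_{[1,c']}\by_{(c'+\ell,n+\ell]}.
\end{equation}
In particular, $\bx$ and $\bx'$ agree outside $(c,c']$, and $D=c'-c$ is positive.

\begin{lemma}\label{lem_long}
We have $\ell<K$.
\end{lemma}
\begin{IEEEproof}
Suppose that $\ell\ge3r$. The $r$-gram $\by_{(c,c+r]}$ equals $f(\bt)$ for an $r$-gram $\bt$ of $\by_{(c-\ell,c]}$. If $D\ge r$, both lie in the prefix $\by_{[1,c']}$ of $\bx'$, contrary to (A2). So $D<r$.

For the tandem type, $y_j=y_{j+\ell}$ on $(c'-\ell,c']\supseteq(c,c']$. Then \eqref{eq_xy} gives $\bx=\bx'$, a contradiction.

For the other types, $y_{c+j}=\overline{y_{c+1-j}}$ and $y_{c'+j}=\overline{y_{c'+1-j}}$ for $j\in[\ell]$. Let $i\in[r]$. Using the second identity with $j=i+D$ and the first with $j=i+2D\le\ell$, we get
\[
y_{c+1-i}=\overline{y_{c+i+2D}}=y_{c+1-i-2D}.
\]
Thus the prefix $\by_{[1,c]}$ of $\bx$ has a repeated $r$-gram, contrary to (A1).
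\end{IEEEproof}

\begin{lemma}\label{lem_locate}
If $\mu(\bx)\equiv\mu(\bx')\pmod 9$ and $\nu(\bx)\equiv\nu(\bx')\pmod{6n}$, then $D+K\le W$.
\end{lemma}
\begin{IEEEproof}
Recall that $s,\ell\le K$. A coordinate $i\le c-2K$ is a marker of $\by$ exactly when it is a marker of $\bx$. A coordinate $i>c+2K$ is a marker of $\by$ exactly when $i-\ell$ is a marker of $\bx$. Each of $\bx$ and $\by$ has at most four other markers, all in $(c-2K,c+2K]$.

Put $\Delta=\mu(\by)-\mu(\bx)$, so that $|\Delta|\le4$. Let $R(c)$ count the markers of $\by$ greater than $c$. Then
\begin{equation}\label{eq_vt}
\nu(\by)-\nu(\bx)=\Delta c+\ell R(c)+e,\qquad |e|\le 8\cdot2K+4\ell\le20K.
\end{equation}
The same formula holds for $\bx'$ with $c'$ and some $|e'|\le20K$. The value of $\Delta$ is the same, by the first congruence.

Let $S=R(c)-R(c')$. The spacing of the markers gives $0\le S\le D/(K+1)+1$. Subtracting the two instances of \eqref{eq_vt} yields
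\[
\nu(\bx')-\nu(\bx)=\ell S-\Delta D+e-e'.
\]
The right side has absolute value at most $5n+41K<6n$, so it is zero by the second congruence. Hence $|\Delta D-\ell S|\le40K$.

If $\Delta\ne0$, then $D\le KD/(K+1)+41K$, that is, $D\le41K(K+1)$. If $\Delta=0$, then $S\le40K$. Every marker of $\bx'$ in $(c,c'-2K]$ is a marker of $\by$, so (A3) gives $D-2K<(40K+1)G$. In both cases, $D+K\le W$.
\end{IEEEproof}

\subsection{The Code Construction}
It remains to separate sequences that differ within a short window. We use syndrome compression \cite{SGB20} on two shifted partitions into blocks. Such partitions are also used for local recovery in \cite{YeGe26}.

Put $B=2W$. Two distinct blocks in $\Sigma_q^B$ are \emph{neighbors} if they have a common output under an $f$-duplication of length at most $K$. A neighbor of a block is determined by a length and two positions, so each block has at most $KB^2$ neighbors.

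View each block as an integer below $q^B$. A nonzero difference of two blocks has at most $B\log q$ prime divisors. Let $\pi(\bb)$ be the least prime that divides no difference between $\bb$ and a neighbor. It is among the first $KB^3\lceil\log q\rceil+1$ primes, so $\pi(\bb)=(\log n)^{O(1)}$. Encode the pair $(\pi(\bb),\bb\bmod\pi(\bb))$ as an integer $\chi(\bb)\in[0,A-1]$, where $A=(\log n)^{O(1)}$. Neighbors have different values of $\chi$.

For $\sigma\in\{0,W\}$, pad $0^\sigma\bx$ on the right with zeros and cut it into blocks of length $B$. Let $\chi_\sigma(\bx)$ be the sum of $\chi$ over these blocks, modulo $A$. Define
\[
\Syn(\bx)=\bigl(\mu(\bx)\bmod9,\ \nu(\bx)\bmod6n,\ \chi_0(\bx),\ \chi_W(\bx)\bigr).
\]

\begin{theorem}\label{thm_adj}
For every $\theta$, the set $\cC_\theta$ of admissible sequences with $\Syn(\bx)=\theta$ corrects one $f$-duplication of arbitrary length, and it can be decoded in polynomial time. For some $\theta$,
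\[
\red(\cC_\theta)\le\log n+O(\log\log n).
\]
\end{theorem}
\begin{IEEEproof}
Suppose that $\bx,\bx'\in\cC_\theta$ are confusable, and use the notation of \eqref{eq_xy}. By Lemmas~\ref{lem_long} and~\ref{lem_locate}, the interval $(c-\ell,c']$ has length at most $W$. So it lies within one block of one of the two partitions, say the one with offset $\sigma$. This interval contains both copied substrings and all coordinates where $\bx$ and $\bx'$ differ. The contents of that block in $\bx$ and $\bx'$ are therefore neighbors, and all other blocks agree. Thus $\chi_\sigma(\bx)\ne\chi_\sigma(\bx')$, a contradiction.

The decoder reads $\ell$ from the received length. It undoes each of the at most $n$ possible duplications of length $\ell$ and tests the result for membership in $\cC_\theta$. Each test takes polynomial time.

Finally, $\Syn$ takes at most $54nA^2$ values. By Lemma~\ref{lem_adm}, some $\theta$ satisfies $|\cC_\theta|\ge q^n/(108nA^2)$.
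\end{IEEEproof}

\section{Codes Correcting One Interspersed Duplication}\label{sec_int}
In this section, confusability refers to interspersed duplications. Set
\[
M=\lceil\log n\rceil,\qquad k=40rM,\qquad N=n+2k,
\]
and fix a prime $p$ with $k^{97}n^2\le p\le2k^{97}n^2$. Note that $k=\Theta(\log^2n)$.

\subsection{Outline of the Idea}
We label each sequence by a random linear function of its $k$-gram counts, with values in $\mathbb F_p$. Since $p$ is close to $n^2$, a sequence may still share its label with many confusable sequences. We show that the graph of these remaining conflicts can be colored with few colors on most sequences.

A conflict is described by three short substrings, so there are about $n^3$ conflicts at a given sequence. Now consider $m$ conflicts that are linked by overlaps among their substrings. They involve at most $2m+1$ locations, so there are about $n^{2m+1}$ such configurations. If their count vectors are linearly independent, all $m$ survive the labeling with probability $p^{-m}$. Hence linked configurations are unlikely to grow beyond $m=M$. Lemma~\ref{lem_indec} supplies the required independence. The conflicts then fall into small groups with disjoint supports, and a second linear function with a small range separates all of them.

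\subsection{The Structure of a Confusable Pair}
Take $2k$ distinct symbols outside $\Sigma_q$. Attach $k$ of them before, and the other $k$ after, each $r$-unique sequence in $\Sigma_q^n$, always in the same order. Let $\cU$ be the resulting set of sequences of length $N$. Its members are $r$-unique, and $|\cU|\ge q^n/2$ by \eqref{eq_unique}. The padding is used only in the analysis. Two members of $\cU$ are called confusable if their unpadded versions are.

For a sequence $\bw$, let $\Phi(\bw)$ be the vector that counts the occurrences in $\bw$ of each sequence of length $k$. We regard sequences of length $k-1$ as \emph{nodes}. Each sequence of length $k$ is a directed \emph{arc} from its prefix to its suffix. A member of $\cU$ then traces a simple path, and all these paths have the same first node, last node, and length.

A vector on the arcs is \emph{balanced} if its entries sum to zero and, at every node, the sum over incoming arcs equals the sum over outgoing arcs. For confusable $\bz,\bz'\in\cU$, we call
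\[
\delta=\Phi(\bz')-\Phi(\bz)
\]
a \emph{conflict vector}. It is balanced and has entries in $\{0,\pm1\}$. It is nonzero, because a simple path is determined by its arcs.

Fix such a pair. The sequence $\bz'$ is obtained from $\bz$ by inserting a substring of $\bz$ and then deleting a substring. Hence $[N]$ splits into at most four intervals, called \emph{pieces}, each with a \emph{shift} $d$ such that $z'_j=z_{j+d}$ on that piece.

A node is \emph{common} if it occurs in both $\bz$ and $\bz'$. Its \emph{shift} is its position in $\bz$ minus its position in $\bz'$. By $r$-uniqueness, two common nodes that are consecutive in one sequence are consecutive in the other. So both paths contain the same maximal \emph{runs} of consecutive common nodes, possibly in different orders. The shift is constant on a run.

Suppose that there are $g+1$ runs. In each path, successive runs are joined by $g$ subpaths, which we call \emph{gaps}. A gap begins and ends at common nodes, and its interior nodes are not common. The vector $\delta$ equals $1$ on the gaps of $\bz'$, equals $-1$ on the gaps of $\bz$, and vanishes elsewhere.

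A node of $\bz'$ lying inside one piece is common. So $\bz'$ has at most $3(k-2)$ nodes that are not common, and $\bz$ has equally many. Consequently, each gap spells a substring of length less than $4k$, which we call a \emph{gap word}. A gap of $\bz'$ is \emph{level} if the two runs that it joins have the same shift.

We identify the nodes of $\bz'$ with the intervals that they occupy. A piece is \emph{tied} to a run if it shares at least $r$ coordinates with a node of that run. By $r$-uniqueness, the piece and the run then have the same shift. All nodes in the union of the piece and that node are thus common, so the piece is covered by the nodes of the run.

\begin{lemma}\label{lem_pieces}
At least $g+1$ pieces are tied to runs. Moreover, if $h$ gaps are level, then $g+h\le3$.
\end{lemma}
\begin{IEEEproof}
We use the following observation. Suppose that two common nodes have shift $d$, and that $z'_j=z_{j+d}$ on an interval meeting both. Then every node between them is common, so they belong to the same run.

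Since $k-1\ge4r$, every node shares at least $r$ coordinates with some piece. Assign to each run the leftmost piece that shares at least $r$ coordinates with its first node. By the observation, distinct runs receive distinct pieces. This proves the first claim.

The assignment preserves the order in $\bz'$. Indeed, suppose that an earlier run receives $P$ and a later run receives a piece $P'$ to the left of $P$. Then the part of $P'$ inside the first node of the later run also lies inside the first node of the earlier run. This contradicts the choice of $P$.

Finally, consider the two runs joined by a level gap. Their pieces have the same shift, so by the observation they are not adjacent. An unassigned piece therefore lies between them. Hence there are at least $g+1+h$ pieces.
\end{IEEEproof}

\begin{lemma}\label{lem_indec}
A conflict vector, reduced modulo $p$, is not the sum of two nonzero balanced vectors over $\mathbb F_p$ with disjoint supports.
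\end{lemma}
\begin{IEEEproof}
Suppose that it is. Each summand is the restriction $\gamma$ of $\delta$ to a nonempty set of arcs. Since $p>|\supp\delta|$, the vector $\gamma$ is also balanced over $\mathbb Z$. An interior node of a gap meets only two arcs of $\supp\delta$, so $\supp\gamma$ is a union of whole gaps. The entries of $\gamma$ sum to zero, so at least one of these gaps belongs to $\bz'$.

Let $\varphi$ map each node of $\bz$ to its position in $\bz$, and all other nodes to $0$. Balance at the nodes gives
\[
\sum_a\gamma(a)\bigl(\varphi(\operatorname{head}a)-\varphi(\operatorname{tail}a)\bigr)=0.
\]
A gap of $\bz$ with $e$ arcs contributes $-e$ to this sum. A gap of $\bz'$ with $e$ arcs, leading from a run of shift $d$ to a run of shift $d'$, contributes $e+d'-d$. The terms $\pm e$ cancel, because the entries of $\gamma$ sum to zero. So the differences $d'-d$ sum to zero over the gaps of $\bz'$ in $\supp\gamma$. In particular, if there is only one such gap, it is level.

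The two summands divide the $g\le3$ gaps of $\bz'$ into two nonempty sets. If $g=2$, both gaps are level. If $g=3$, at least one is level. In either case $g+h\ge4$, contrary to Lemma~\ref{lem_pieces}.
\end{IEEEproof}

\begin{definition}\label{def_assembled}
Let $\bw_1,\bw_2,\bw_3$ have length $4k$. A vector is \emph{assembled from} them if it equals
\[
\sum_{j=1}^3\bigl(\Phi(\bt_j')-\Phi(\bt_j)\bigr),
\]
where each $\bt_j$ is a substring of some $\bw_i$, and each $\bt'_j$ is a concatenation of four such substrings. Empty substrings are allowed. The \emph{tiles} of $\bw_i$ are its seven $k$-grams at offsets $0,k/2,\ldots,3k$.
\end{definition}

\begin{lemma}\label{lem_assembled}
The conflict vector $\delta$ is assembled from three substrings of $\bz$ of length $4k$.
\end{lemma}
\begin{IEEEproof}
By Lemma~\ref{lem_pieces}, at most $3-g$ pieces are tied to no run. Such a piece contains no node, so its content is a substring of $\bz$ of length less than $k$. Choose three substrings $\bw_1,\bw_2,\bw_3$ of $\bz$ of length $4k$ so that each of these contents, and each of the $g$ gap words of $\bz$, occurs in one of them.

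Let $T$ be the interval occupied by a gap word of $\bz'$, and let $P$ be a piece. It suffices to show that $\bz'_{T\cap P}$ occurs in some $\bw_i$. This is clear if $P$ is tied to no run.

Otherwise, $P$ is covered by the nodes of a run. If this run precedes the gap in $\bz'$, then $T\cap P$ lies in the last node of the run. That node is not the final node of the paths, so it begins a gap of $\bz$ and occurs in the corresponding gap word. If the run follows the gap, the same argument applies to its first node.
\end{IEEEproof}

\subsection{Clusters of Conflicts}
Choose independent uniform elements $\xi_a\in\mathbb F_p$, one for each arc $a$, and put $H(\gamma)=\sum_a\gamma(a)\xi_a$. The \emph{label} of $\bz\in\cU$ is $H(\Phi(\bz))$. Let $\Gamma_H$ be the graph on $\cU$ that joins confusable sequences with equal labels.

Fix $\bx\in\cU$. For $I\subseteq[N]$ and vectors $\delta_1,\ldots,\delta_m$, the \emph{pool} of $(I;\delta_1,\ldots,\delta_m)$ consists of the $k$-grams of $\bx$ located inside $I$ and the arcs in $\bigcup_j\supp\delta_j$.

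\begin{definition}\label{def_cluster}
A \emph{cluster} at $\bx$ of \emph{rank} $m\ge1$ with \emph{base} $I$ is a tuple $(I;\delta_1,\ldots,\delta_m)$ such that
\begin{enumerate}[({C}1)]
\item $I$ is a union of at most $21m$ intervals of length $k$, and it has at most $2m+1$ maximal intervals;
\item each $\delta_j$ is assembled from three sequences whose tiles all lie in the pool of $(I;\delta_1,\ldots,\delta_{j-1})$;
\item $\delta_1,\ldots,\delta_m$ are linearly independent over $\mathbb F_p$.
\end{enumerate}
A single interval of length $k$ counts as a cluster of rank $0$. A cluster is \emph{active} if $H(\delta_j)=0$ for all $j$. We call $\bx$ \emph{regular} if no active cluster at $\bx$ has rank in $(M,43M]$.
\end{definition}

An assembled vector has at most $60k$ nonzero entries. For $1\le m\le43M$, the pool of a cluster of rank $m$ therefore has size at most
\begin{equation}\label{eq_pool}
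21km+60km\le k^2.
\end{equation}

\begin{lemma}\label{lem_regular}
Each $\bx\in\cU$ is regular with probability at least $1/2$.
\end{lemma}
\begin{IEEEproof}
The set of clusters at $\bx$ does not depend on $H$. We count those of rank $m\in(M,43M]$.

The base is determined by the starts and lengths of $2m+1$ possibly empty intervals. This gives at most $(2nk^2)^{2m+1}\le n^{2m+1}k^{9m}$ choices. Given the base and the earlier vectors, $\delta_j$ is determined by $21$ tiles and $15$ substrings. By \eqref{eq_pool}, each tile has at most $k^2$ choices. Each substring has at most $3(4k)^2+1\le k^3$ choices. So $\delta_j$ has at most $k^{87}$ choices, and there are at most $n^{2m+1}k^{96m}$ clusters of rank $m$.

By (C3), each of them is active with probability $p^{-m}$. Thus $\bx$ fails to be regular with probability at most
\[
\sum_{m>M}n^{2m+1}k^{96m}p^{-m}\le n\sum_{m>M}k^{-m}\le nk^{-M}\le\frac12 .
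\]
\end{IEEEproof}

The next lemma explains the choice of $k$. A small cluster creates too few new $r$-grams to fill half of a $k$-gram.

\begin{lemma}\label{lem_overlap}
Consider two clusters at $\bx$, each of rank at most $M$. Suppose that some $r$-unique sequence of length $k/2$ is a substring of a member of each pool. Then their bases intersect.
\end{lemma}
\begin{IEEEproof}
Call an $r$-gram \emph{native} to a cluster if it occurs in $\bx$ inside the base. We claim that the members of the pool of a cluster of rank $m$ contain, in total, at most $9rm$ distinct $r$-grams that are not native.

Add the vectors one at a time. Initially every $r$-gram is native. Consider an $r$-gram of an arc in $\supp\delta_j$, and write $\delta_j$ as in Definition~\ref{def_assembled}. Either this $r$-gram crosses one of the nine concatenation points, which accounts for at most $9r$ of them, or it occurs in some $\bw_i$. In the latter case it occurs in a tile, because $r\le k/2$, and the tile is in the earlier pool by (C2). This proves the claim.

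The given sequence has $k/2-r+1>18rM$ distinct $r$-grams, so one of them is native to both clusters. It occurs only once in $\bx$, and this occurrence lies in both bases.
\end{IEEEproof}

\begin{proposition}\label{prop_family}
Let $\bx$ be regular. Then there is a family of clusters at $\bx$, of ranks in $[1,M]$ and with pairwise disjoint pools, with the following property. For every edge in the component of $\bx$ in $\Gamma_H$, the conflict vector is supported inside one of these pools.
\end{proposition}
\begin{IEEEproof}
Consider the families of active clusters at $\bx$ in which the ranks lie in $[1,M]$, the bases are pairwise disjoint, and all vectors are conflict vectors. The empty family is allowed. Choose such a family $\cF$ with the largest total rank. Every member of its pools is a substring of a sequence in $\cU$, and so is $r$-unique. By Lemma~\ref{lem_overlap}, the pools are pairwise disjoint.

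Call an edge \emph{absorbed} if its conflict vector is supported inside one pool of $\cF$. Suppose that the component of $\bx$ has an edge that is not absorbed. Choose one, say $\{\bz,\bz'\}$, with $\bz$ as close to $\bx$ as possible, and put $\delta=\Phi(\bz')-\Phi(\bz)$. A shortest path from $\bx$ to $\bz$ uses only absorbed edges. Hence every $k$-gram of $\bz$ occurs in $\bx$ or lies in a pool of $\cF$. We now build a family with larger total rank.

\emph{Independence.} The vectors of $\cF$ are linearly independent, by (C3) and the disjointness of the pools. Suppose that $\delta$ lies in their span over $\mathbb F_p$. Grouping the terms by cluster writes $\delta$ as a sum of balanced vectors with disjoint supports. By Lemma~\ref{lem_indec}, only one of these is nonzero, and so the edge is absorbed. This contradiction shows that $\delta$ is independent of the vectors of $\cF$.

\emph{Merging.} By Lemma~\ref{lem_assembled}, $\delta$ is assembled from substrings $\bw_1,\bw_2,\bw_3$ of $\bz$. Attach a cluster to each of their $21$ tiles. If the tile lies in a pool of $\cF$, attach the cluster with that pool. Otherwise the tile occurs in $\bx$, and we attach the interval of this occurrence as a cluster of rank $0$. Call these intervals \emph{fresh}.

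Let $\cF'$ consist of the clusters of $\cF$ that are attached to a tile or whose bases meet a fresh interval. A base is a union of intervals of length $k$, so a base that meets a fresh interval contains one of its two endpoints. The bases are disjoint, so $|\cF'|\le42$.

Let $I^*$ be the union of the fresh intervals and the bases of $\cF'$. List the vectors of $\cF'$ cluster by cluster, and append $\delta$. The list has $m^*\le42M+1\le43M$ vectors. Together with $I^*$, it satisfies (C2) and (C3), and $H$ vanishes on all its vectors.

\emph{Counting intervals.} The set $I^*$ is a union of at most $21(m^*-1)+21=21m^*$ intervals of length $k$. To bound its maximal intervals, form the intersection graph of the fresh intervals and the bases of $\cF'$. Consecutive tiles of $\bw_i$ share an $r$-unique substring of length $k/2$. By Lemma~\ref{lem_overlap}, the sets attached to them intersect. Every base of $\cF'$ that is not attached to a tile meets a fresh interval. So the intersection graph has at most three components.

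If two intersecting sets have $a$ and $b$ maximal intervals, their union has at most $a+b-1$. The base of a cluster of rank $m\ge0$ has at most $2m+1$ maximal intervals. Adding the sets one at a time along a spanning forest, we find that $I^*$ has at most
\[
3+2(m^*-1)=2m^*+1
\]
maximal intervals. This proves (C1).

We have obtained an active cluster of rank $m^*\le43M$. Since $\bx$ is regular, $m^*\le M$. Its base is disjoint from the bases of $\cF\setminus\cF'$. Replacing $\cF'$ by this cluster raises the total rank by one, contrary to the choice of $\cF$.
\end{IEEEproof}

\subsection{The Code Construction}
Fix a prime $p'$ with $k^{60}<p'\le2k^{60}$.

\begin{lemma}\label{lem_color}
Every component of $\Gamma_H$ that contains a regular sequence has a proper coloring with $p'$ colors.
\end{lemma}
\begin{IEEEproof}
Take the family from Proposition~\ref{prop_family}, and let $\Pi$ be one of its pools. A conflict vector supported in $\Pi$ is determined by at most three positive and three negative gap words. Each gap word is determined by its length and four of its $k$-grams, all of which lie in $\Pi$. By \eqref{eq_pool}, there are at most $(4k\cdot k^8+1)^6\le k^{60}$ such vectors.

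Each of these vectors is nonzero modulo $p'$. So a uniformly random map $\psi:\Pi\to\mathbb F_{p'}$ gives $\sum_a\delta(a)\psi(a)=0$ with probability $1/p'$ for each such $\delta$. Since $k^{60}<p'$, some $\psi$ makes all these sums nonzero.

The pools are disjoint, so we can make this choice on each pool separately. Set $\psi=0$ on all other arcs, and color $\bz$ by $\sum_a\Phi(\bz)(a)\psi(a)$. By Proposition~\ref{prop_family}, the two ends of every edge of the component receive different colors.
\end{IEEEproof}

\begin{theorem}\label{thm_int}
There is a code $\cC\subseteq\Sigma_q^n$ that corrects one interspersed duplication of arbitrary length and satisfies
\[
\red(\cC)\le2\log n+O(\log\log n).
\]
\end{theorem}
\begin{IEEEproof}
By Lemma~\ref{lem_regular}, we can fix $H$ so that at least $|\cU|/2\ge q^n/4$ sequences are regular. Using Lemma~\ref{lem_color}, fix one coloring of each component that contains a regular sequence. Keep the regular sequences with the most frequent pair of label and color, and remove their padding. Call the result $\cC$.

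Two confusable sequences with the same label are adjacent in $\Gamma_H$, so their colors differ. Hence $\cC$ corrects one interspersed duplication. Finally,
\[
|\cC|\ge\frac{q^n}{4pp'}\ge\frac{q^n}{16\,k^{157}n^2},
\]
and $\log k=O(\log\log n)$.
\end{IEEEproof}

\section{Conclusion}\label{sec_con}
Theorems~\ref{thm_lower}, \ref{thm_adj}, and~\ref{thm_int} determine the optimal redundancy for one duplication of arbitrary length up to $O(\log\log n)$. The leading term is $\log n$ for tandem, palindromic, and reverse-complement duplications, and $2\log n$ for interspersed duplications.

We have not optimized the coefficients of $\log\log n$, and we do not know whether these terms are necessary. Neither construction comes with an efficient encoder, and we give no efficient decoder for the second. The leading term for two or more duplications of arbitrary length also remains open.

\end{document}
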